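# A 125 GeV Higgs prediction with one doublet and a light Majorana wino

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a high scale supersymmetric model with one Higgs doublet in which the tree-level quartic vanishes while an $R$-symmetry keeps a Majorana wino light. None of the three known supersymmetric mechanisms for a vanishing quartic has these properties together. The cancellation follows from boundary conditions in a fifth dimension, and local operators cannot undo it except through small supersymmetry breaking terms. We derive the one-loop boundary condition in closed form. For superpartners at $10^{11}$–$10^{12}$ GeV it gives $m_H=124.9\pm0.6\pm1.0$ GeV, where the errors come from the heavy spectrum and from standard model inputs.

## I. Introduction

The Higgs mass is $125.20\pm0.11$ GeV [1]. Before it was measured, Unwin [2] predicted $141\pm2$ GeV in an environmentally selected version (E-SOHDM) of the supersymmetric one Higgs doublet model [3], following [4, 5]. The model has no $\tan\beta$, and its $R$-symmetry keeps the wino far below the superpartner scale $\tilde m$. With $V=\lambda|H|^4$, the excluded prediction comes from

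$$
\lambda(\tilde m)=g_Z^2/8,\qquad g_Z^2\equiv g^2+g'^2 . \tag{1}
$$

It is well known that the data favour $\lambda\simeq0$ at an intermediate scale [6, 7]. A recent survey [8] lists three supersymmetric mechanisms for this. A shift symmetry [9] or an exchange symmetry [10] sets $\tan\beta=1$, and so needs two doublets. Supersoft Dirac masses [11–13] work with one doublet, but require a heavy wino. Ref. [12] quotes $127\pm2$ GeV for a TeV Dirac wino, but we show in Section IV that the quartic does not vanish at $\tilde m$ in that case. The recent two-doublet model of [14] obtains a light wino through a precise cancellation.

Here we give a fourth mechanism. The electroweak gauge sector and the matter sector preserve different $\mathcal N=1$ supersymmetries, related by a rotation through an angle $\theta$. The quartic becomes $g_Z^2\cos^2\theta/8$, while the gaugino stays massless for every $\theta$. The two simplest orbifold choices are $\theta=0$, which gives (1), and $\theta=\pi/2$, which gives zero.

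Sectors that preserve different supersymmetries were studied by Klein [15]. Our boundary conditions are the field theory form of rotated five-branes [16], and we couple matter to them as in [17, 18]. To our knowledge, their use to cancel the Higgs quartic while protecting a Majorana wino is new, as is the one-loop result (17).

Section II defines the model and Section III derives the Higgs mass. Section IV compares the mechanism with Dirac gauginos, and Section V discusses tests.

## II. E-SOHDM on an interval

We keep the matter sector of [2, 3]. The Higgs superfield $\boldsymbol H$ has $R$-charge 0. The inert doublet $\boldsymbol\eta$ and the spurion $\boldsymbol X$ have charge 2, and quarks and leptons have charge 1. The $R$-symmetry forbids $B_\mu$, trilinear terms and Majorana gaugino masses. Scalar masses and the Higgsino mass $\mu$ are of order $F_X/M_*$, and environmental selection tunes the mass of $H$ to the weak scale.

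These fields live at $z=0$ on an interval $0\le z\le L$. So does the colour gauge multiplet, with a Dirac gluino at $\tilde m$.

The group $SU(2)\times U(1)$ propagates in the bulk with sixteen supercharges and couplings $g_5^2=g^2L$, $g_5'^2=g'^2L$. Each generator has five real scalars $\Sigma_i$. In $\mathcal N=1$ language [18] there is a vector multiplet with gaugino $\psi_0$, and three chiral multiplets

$$
\Phi_1\ni\Sigma_1+iA_z,\qquad \Phi_2\ni\Sigma_2+i\Sigma_3,\qquad \Phi_3\ni\Sigma_4+i\Sigma_5 ,
$$

with fermions $\psi_{1,2,3}$. The five-dimensional Dirac pairs are $(\psi_0,\psi_1)$ and $(\psi_3,\psi_2)$. We identify $U(1)_R$ with rotations of the $\Sigma_4$–$\Sigma_5$ plane, so that $\Phi_3$ has charge 2 and $\Phi_{1,2}$ are neutral.

A reflection of $z$ preserves eight supercharges if it also reverses three scalars.

- At $z=0$ the odd scalars are $\Sigma_1,\Sigma_2,\Sigma_3$.
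- At $z=L$ they are $\Sigma_4$, $\Sigma_5$ and $\Sigma_n=\cos\theta\,\Sigma_1+\sin\theta\,\Sigma_3$.

Both reflections commute with $U(1)_R$. For $\theta=0$ the zero modes form an ordinary $\mathcal N=1$ vector multiplet. Other values of $\theta$ are reached by the $SO(3)$ acting on $\Sigma_{1,2,3}$, under which $(\psi_0,\psi_3)$ is a doublet. The only zero modes are therefore $A_\mu$ and

$$
\tilde w=\cos\tfrac\theta2\,\psi_0+\sin\tfrac\theta2\,\psi_3 . \tag{2}
$$

This fermion has $R$-charge 1 and no partner of charge $-1$. It is massless to all orders until $U(1)_R$ is broken.

If both reflections act diagonally on the $\Sigma_i$, as in a $Z_2\times Z_2'$ orbifold, then $\Sigma_n$ is either parallel or orthogonal to $\Sigma_1$. We choose $\theta=\pi/2$, with the parities of Table I. Since $\theta$ is the relative orientation of two separated boundaries, no local counterterm renormalises it.

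| Field | Parity at $(0,L)$ | $U(1)_R$ |
|---|---|---|
| $A_\mu$ | $(+,+)$ | 0 |
| $A_z,\ \Sigma_3$ | $(-,-)$ | 0 |
| $\Sigma_1,\ \Sigma_2$ | $(-,+)$ | 0 |
| $\Sigma_4+i\Sigma_5$ | $(+,-)$ | 2 |
| $\psi_0+\psi_3$ | $(+,+)$ | 1 |
| $\psi_0-\psi_3$ | $(+,-)$ | 1 |
| $\psi_1+\psi_2$ | $(-,-)$ | $-1$ |
| $\psi_1-\psi_2$ | $(-,+)$ | $-1$ |

*Table I. Bulk fields for $\theta=\pi/2$.*

We take the mass scales from [2]. Supergravity breaks $U(1)_R$ and gives the wino a loop-suppressed mass. A wino near 3 TeV then needs $m_{3/2}$ of several hundred TeV, or $F_X\approx(2\text{–}4)\times10^{24}\ \mathrm{GeV}^2$. The bottom Yukawa coupling is $y_b=c_bF_X/M_*^2\approx0.008$. For a coefficient $0.4\lesssim c_b\lesssim1$,

$$
F_X/M_*=\sqrt{y_bF_X/c_b}\approx(1\text{–}3)\times10^{11}\ \mathrm{GeV}. \tag{3}
$$

We define $\tilde m^2=m_{\tilde t_L}m_{\tilde t_R}$ and allow $10^{11}\le\tilde m/\mathrm{GeV}\le10^{12}$. This is an order of magnitude estimate, so we also give results for larger $\tilde m$.

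## III. Higgs mass prediction

### Tree level

Matter couples to the auxiliary field of the vector multiplet through $J^a=H^\dagger T^aH$. Eliminating the auxiliary field produces the square of $\partial_z\Sigma_1+g_5^2\delta(z)J+\dots$ [17, 18]. Finite energy then requires

$$
\Sigma_1(0)=-g_5^2J,\qquad \Sigma_2(0)=\Sigma_3(0)=0 . \tag{4}
$$

For constant $H$, take all scalars proportional to $J$, so that commutators vanish. The energy is

$$
V=\frac1{2g_5^2}\int_0^L dz\sum_{i=1}^3(\partial_z\Sigma_i)^2 .
$$

Only $\Sigma_n$ must vanish at $z=L$. It falls linearly from $-g_5^2J\cos\theta$ to zero, and the two orthogonal combinations stay constant. Thus $V=\frac12g^2J^2\cos^2\theta$. Adding hypercharge gives

$$
\lambda_{\rm tree}=\frac{g^2+g'^2}{8}\cos^2\theta . \tag{5}
$$

At $\theta=\pi/2$ the flat direction is simply $\Sigma_1(z)=-g_5^2J$.

This flat direction survives local corrections. We assume that the action near each point respects the symmetries left unbroken there:

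- At $z=0$ these are $\mathcal N=1$ supersymmetry, $U(1)_R$, and a $U(1)$ under which only $\Phi_2$ and $\Phi_3$ transform, with opposite charges.
- In the bulk they are the sixteen supercharges.
- At $z=L$ they are $\mathcal N=2$ supersymmetry and $SO(3)\times SO(2)$.

At $z=0$, every supersymmetric term in the potential contains an auxiliary field. The extra $U(1)$ forbids a source for the auxiliary field of $\Phi_3$, and the only $F$-term sourced by $H$ is proportional to $\mu$. Terms linear in $D$ change the function $J(H)$, and so only change the constant value of $\Sigma_1$.

Away from $z=0$, a constant $\Sigma_1$ is a point on the Coulomb branch. Extended supersymmetry permits a potential there only through a Fayet–Iliopoulos term, which $SO(3)$ forbids.

Apart from the tuned mass, a local contribution to the potential must therefore involve $\mu$ or the spurions. The leading one is $\int d^4\theta\,\boldsymbol X^\dagger\boldsymbol X(\boldsymbol H^\dagger\boldsymbol H)^2/M_*^4$. It gives $|\delta\lambda|\sim(y_b/c_b)^2\lesssim4\times10^{-4}$. The remaining corrections are calculable.

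### One loop

Set $H=(0,h)$, with $m_W^2=g^2h^2/2$ and $m_Z^2=g_Z^2h^2/2$. We use the gauge $A_z=0$, with Landau gauge imposed at $z=0$. We write $x=pL$ for Euclidean momentum $p$, and $\int_p=\int d^4p/(2\pi)^4$. The fluctuations of $H$ are massless because of the tuning. Boundary kinetic terms are taken to be of loop size, so they enter at the next order.

**Neutral fields.** A bulk field that equals $\phi$ at $z=0$ and is free at $z=L$ has action $p\tanh x\,\phi^2/2g_5^2$. Applied to $A_\mu$, this multiplies the four-dimensional propagator by $f_A$. Applied to (4), it gives the interaction $\frac12g^2f_DJ^2$. The gaugino $\psi_0$ is an equal mixture of $(+,+)$ and $(+,-)$ fields, so its factor $f_\psi$ is the average of the two:

$$
f_A=x\coth x,\qquad f_D=x\tanh x,\qquad f_\psi=x\coth2x . \tag{6}
$$

The transverse $Z$, the radial Higgs mode and the neutral Higgsino then give

$$
V_Z=\frac12\int_p\left[3\ln\Big(1+\frac{m_Z^2f_A}{p^2}\Big)+\ln\Big(1+\frac{m_Z^2f_D}{p^2}\Big)-4\ln\Big(1+\frac{m_Z^2f_\psi}{p^2+\mu^2}\Big)\right]. \tag{7}
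$$

**Charged fields.** The constant $\Sigma_1$ gives these a bulk mass $M=g_5^2h^2/2=Lm_W^2$. Define

$$
\omega=\sqrt{p^2+M^2},\quad r=M/\omega,\quad c=\cosh\omega L,\quad s=\sinh\omega L,\quad \tau=s/c .
$$

Each determinant is found by solving the mode equation from one boundary and evaluating the condition at the other. Table II lists the results.

| Modes | Real components | Determinant for each |
|---|---|---|
| Transverse $W^\pm$ | 6 | $\omega c(\tau+r)$ |
| Longitudinal $W^\pm$, $\delta\Sigma_1$, $H^\pm$ | 2 | $c(1+r\tau)$ |
| $\Sigma_2$ | 2 | $c$ |
| $\Sigma_3$ | 2 | $c\tau/\omega$ |
| $\Phi_3^\pm$ | $2+2$ | $c(1\pm r\tau)$ |

*Table II. Charged bosonic determinants, up to factors independent of $h$.*

The first row includes the boundary mass from $|D_\mu H|^2$. In the last row, the supersymmetric condition at $z=0$ is the vanishing of the odd auxiliary field of $\Phi_2$, which reads $(\partial_z\mp M)\Phi_3^\pm=0$.

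For the second row, the bulk action is proportional to

$$
(\partial_zA_L)^2+(\partial_z\delta\Sigma_1)^2+(p\,\delta\Sigma_1-MA_L)^2,
$$

with $A_L(0)=0$. One combination has frequency $\omega$ and determinant $c$. The other has zero frequency and a constant determinant. The boundary value $\delta\Sigma_1(0)$ costs an action $p^2\tau\,\delta\Sigma_1(0)^2/2\omega g_5^2$. By (4), this multiplies the kinetic term of $H^\pm$ by $1+r\tau$.

The fermion pair $(\psi_0,\psi_1)$ is carried from $0$ to $L$ by the matrix

$$
T(M)=\begin{pmatrix}c-rs& ps/\omega\\ ps/\omega& c+rs\end{pmatrix}, \tag{8}
$$

and $(\psi_3,\psi_2)$ by $T(-M)$. The conditions are $\psi_1=\psi_2=0$ at $z=0$, and $\psi_0=\psi_3$, $\psi_1=-\psi_2$ at $z=L$. The determinant is proportional to $pcs/\omega$, and enters to the fourth power for each charge.

With a source $\psi_1(0)=j$, the same equations give $\psi_0(0)=-j(\omega\coth2\omega L+M)/p$. The charged Higgsino mixes with one charge only, with squared coupling $g_5^2h^2=2M$. It adds the factor

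$$
\Big(1+\frac{N}{p^2+\mu^2}\Big)^4,\qquad N=2M(\omega\coth2\omega L+M). \tag{9}
$$

The other charge would have the opposite sign of the last $M$. The sign in (9) is fixed by the limit $L\to\infty$, $\mu=0$, where the background is supersymmetric and the potential must vanish.

Now $p^2+N=\omega^2(\tau+r)(1+r\tau)/\tau$. At $\mu=0$, the ratio of bosonic to fermionic determinants, normalised to one at $h=0$, is therefore

$$
\left[\frac{(1+r/\tau)(1-r\tau)}{1-r^2}\right]^2=\left[1+\frac{2M\omega}{p^2\sinh2\omega L}\right]^2 . \tag{10}
$$

This tends to one as $L\to\infty$ for all $p$ and $M$, which checks Table II. Restoring $\mu$,

$$
V_W=\int_p\left[\ln\Big(1+\frac{2M\omega}{p^2\sinh2\omega L}\Big)+2\ln\frac{1+N/p^2}{1+N/(p^2+\mu^2)}\right]. \tag{11}
$$

At $\mu=0$ both (7) and (11) converge exponentially. Their quadratic terms give every doublet with hypercharge $\pm\frac12$ the squared mass

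$$
\frac{7\zeta(3)(3g^2+g'^2)}{256\pi^2L^2}\approx\Big(\frac{0.06}{L}\Big)^2 . \tag{12}
$$

It is thus natural for $1/L$ to lie about a decade above the superpartners. We take $0.05\le\mu L\le0.2$.

**The quartic term.** We work to leading order in $\mu^2L^2$. Split each integral over $u=p^2$ at $\epsilon^2$, where $m\ll\mu\ll\epsilon\ll1/L$. The terms of order $m^4$ are

$$
\begin{aligned}
\int du\,u\ln\Big(1+\frac{m^2f}{u}\Big)&\to\frac{m^4}2\Big[f(0)^2\Big(\ln\frac{m^2}{\epsilon^2}-\frac12\Big)-2\int_{\epsilon L}^\infty \frac{f^2dx}{x}\Big],\\
\int du\,u\ln\Big(1+\frac{m^2f}{u+\mu^2}\Big)&\to-\frac{m^4}2\Big[f(0)^2\Big(\ln\frac{\epsilon^2}{\mu^2}-1\Big)+2\int_{\epsilon L}^\infty \frac{f^2dx}{x}\Big],
\end{aligned} \tag{13}
$$

where $f(0)$ is 0 or 1 in the first line.

In (7) the $x$ integrals combine into $3f_A^2+f_D^2-4f_\psi^2=2x^2/\sinh^2x$. In the first term of (11), $f=2x/\sinh2x$. In its second term, $f=2x\coth2x$ and the $x$ integrals cancel. Using $\int_\delta^\infty x\,dx/\sinh^2x\to1-\ln2\delta$ for small $\delta$, the scale $\epsilon$ drops out:

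$$
V_Z^{(4)}=\frac{m_Z^4}{64\pi^2}\Big[2\ln(4L^2m_Z^2)+\ln\frac{m_Z^2}{\mu^2}-\frac{13}2\Big], \tag{14}
$$

$$
V_W^{(4)}=\frac{m_W^4}{32\pi^2}\Big[\ln(16L^2m_W^2)+2\ln\frac{m_W^2}{\mu^2}-\frac{11}2\Big]. \tag{15}
$$

We match these to the $\overline{\rm MS}$ potential of the low energy theory,

$$
\lambda(Q)h^4+\frac1{64\pi^2}\Big[6m_W^4\Big(\ln\frac{m_W^2}{Q^2}-\frac56\Big)+3m_Z^4\Big(\ln\frac{m_Z^2}{Q^2}-\frac56\Big)\Big]. \tag{16}
$$

The top quark loop is common to both theories. Wavefunction corrections multiply $\lambda_{\rm tree}=0$.

Since $D=0$ in the background, the only sfermions whose masses depend appreciably on $h$ are the stops. They do not mix, because of $U(1)_R$, and they add the standard logarithm [19]. The complete one-loop boundary condition, neglecting $y_b$ and $y_\tau$, is

$$
\boxed{\begin{aligned}16\pi^2\lambda(Q)={}&3y_t^4\ln\frac{\tilde m^2}{Q^2}+\frac3{16}(2g^4+g_Z^4)\ln\frac{Q^2}{\mu^2}\\&+\frac{g^4}8\big[\ln(16\mu^2L^2)-3\big]+\frac{g_Z^4}8\big[\ln(4\mu^2L^2)-2\big].\end{aligned}} \tag{17}
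$$

Its derivative with respect to $\ln Q$ is $-6y_t^4+\frac38(2g^4+g_Z^4)$, the standard model beta function at $\lambda=0$.

The first neglected term is of order $(g^4+g_Z^4/2)\mu^2L^2\ln(M_*^2L^2)/16\pi^2\lesssim5\times10^{-4}$. It renormalises the local spurion operator discussed above.

### Running to the weak scale

We use $M_t=172.57\pm0.29$ GeV, $\alpha_S(M_Z)=0.1180\pm0.0009$ and $M_W=80.369$ GeV [1]. The matching formulae of [7] give the first row of Table III for the reference mass $m_H=125.20$ GeV. They also give $\partial\lambda(M_t)/\partial m_H=0.00206\ \mathrm{GeV}^{-1}$.

Let $t=\ln(Q/M_t)$. We evolve with the two-loop equations in Appendix B of [7], and keep the three-loop terms in $g_3$ and $y_t$ in the running of $y_t$. The wino enters at $t=2.8$, which is its thermal mass of about 2.8 TeV [20]. It changes the one-loop coefficient of $g$ from $-19/6$ to $-11/6$. At two loops it adds to $(16\pi^2)^2\beta$ the terms

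$$
\delta\beta_g=\tfrac{64}3g^5,\qquad \delta\beta_{y_t}=g^4y_t,\qquad \delta\beta_\lambda=10\lambda g^4-4g^6-\tfrac43g^4g'^2 .
$$

The bino has no renormalisable couplings below $\tilde m$.

We integrated these equations by hand. Table III includes the slopes, so each step can be checked by Simpson's rule.

| $t$ | $g'^2$ | $g^2$ | $g_3^2$ | $y_t^2$ | $\lambda$ | $-d\ln y_t^2/dt$ | $-16\pi^2\beta_\lambda$ |
|---|---|---|---|---|---|---|---|
| 0 | .1285 | .4194 | 1.3576 | .8702 | .12617 | .1153 | 3.132 |
| 1.4 | .1305 | .4101 | 1.1570 | .7501 | .10189 | .0978 | 2.393 |
| 2.8 | .1327 | .4011 | 1.0086 | .6602 | .08303 | .0854 | 1.898 |
| 5.3 | .1366 | .3926 | .8212 | .5442 | .05788 | .0703 | 1.326 |
| 7.8 | .1409 | .3845 | .6930 | .4625 | .03995 | .0605 | .964 |
| 10.3 | .1453 | .3766 | .5996 | .4013 | .02678 | .0535 | .714 |
| 12.8 | .1501 | .3690 | .5285 | .3534 | .01700 | .0484 | .531 |
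| 15.3 | .1552 | .3616 | .4725 | .3148 | .00973 | .0444 | .393 |
| 17.8 | .1606 | .3546 | .4274 | .2828 | .00439 | .0413 | .287 |
| 20.3 | .1665 | .3478 | .3901 | .2560 | .00054 | .0387 | .203 |
| 22.8 | .1727 | .3412 | .3588 | .2330 | −.00213 | .0367 | .137 |
| 25.3 | .1795 | .3349 | .3322 | .2130 | −.00387 | .0349 | .084 |
| 27.8 | .1868 | .3288 | .3093 | .1956 | −.00486 | .0335 | .042 |
| 30.3 | .1947 | .3229 | .2894 | .1802 | −.00525 | .0322 | .008 |
| 32.8 | .2033 | .3172 | .2718 | .1665 | −.00515 | .0312 | −.019 |

*Table III. The reference trajectory.*

As a check, removing the wino and continuing to $1.22\times10^{19}$ GeV gives $y_t=0.3796$ and $\lambda=-0.0102$. The three-loop fits of [7] give $0.3798$ and $-0.0101$ for the same inputs.

Let $\lambda_{\rm ref}$ be the trajectory of Table III, and $\lambda_{\rm bc}$ the value of (17) at $Q=\tilde m$. The Higgs mass that satisfies the boundary condition is

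$$
m_H=125.20\ \mathrm{GeV}+\frac{\lambda_{\rm bc}-\lambda_{\rm ref}(\tilde m)}{K},\qquad
K=\frac{0.00206}{\mathrm{GeV}}\exp\int_0^t dt'\,\frac{\partial\beta_\lambda}{\partial\lambda}. \tag{18}
$$

The measured mass is only the expansion point in (18). Table IV gives the results.

| $t$ | $\tilde m$ (GeV) | $\lambda_{\rm bc}$ | $K$ (GeV$^{-1}$) | $m_H$ (GeV) |
|---|---|---|---|---|
| 17.8 | $9.3\times10^9$ | −.00158 | .00327 | 123.4 |
| 20.3 | $1.1\times10^{11}$ | −.00156 | .00326 | 124.6 |
| 22.8 | $1.4\times10^{12}$ | −.00154 | .00322 | 125.4 |
| 25.3 | $1.7\times10^{13}$ | −.00152 | .00317 | 125.9 |
| 27.8 | $2.0\times10^{14}$ | −.00151 | .00311 | 126.3 |
| 32.8 | $3.0\times10^{16}$ | −.00150 | .00296 | 126.4 |

*Table IV. The Higgs mass for $\mu=\tilde m$ and $\mu L=0.1$.*

Linearising (17) and the evolution equations about this trajectory gives

$$
\begin{aligned}
\frac{m_H}{\mathrm{GeV}}={}&124.9+1.85\,\frac{M_t-172.57\ \mathrm{GeV}}{\mathrm{GeV}}-0.6\,\frac{\alpha_S(M_Z)-0.1180}{0.0009}\\
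&+0.8\log_{10}\frac{\tilde m}{3\times10^{11}\ \mathrm{GeV}}-0.26\log_2\frac\mu{\tilde m}+0.13\log_2\frac{\mu L}{0.1}.
\end{aligned} \tag{19}
$$

The range of $\tilde m$ contributes $\pm0.4$ GeV. Factors of two in $\mu/\tilde m$ and $\mu L$ contribute $\pm0.26$ and $\pm0.13$ GeV. We estimate $\pm0.2$ GeV for local spurion operators and $\pm0.1$ GeV for two-loop thresholds.

Among the inputs, $M_t$ contributes $\pm0.8$ GeV, including a 0.3 GeV ambiguity in its definition [7]. The coupling $\alpha_S$ contributes $\pm0.6$ GeV, and weak scale matching about $\pm0.2$ GeV. Adding each group in quadrature,

$$
\boxed{m_H=124.9\pm0.6_{\rm UV}\pm1.0_{\rm input}\ \mathrm{GeV}.} \tag{20}
$$

The agreement with experiment does not depend closely on (3). For any $\tilde m$ from $10^{11}$ to $10^{16}$ GeV, the central value stays between about 124.5 and 126.5 GeV.

## IV. Dirac gauginos

In a supersoft model [11], an adjoint scalar $\sigma$ with soft mass $m_\sigma$ couples to the auxiliary field through $2m_D\sigma D$. Integrating it out at momentum $p$ gives

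$$
f_D=\frac{p^2+m_\sigma^2}{p^2+m_\sigma^2+4m_D^2}. \tag{21}
$$

The quartic is screened only when both $p$ and $m_\sigma$ are below the Dirac mass $m_D$. If $m_D\approx3$ TeV and $m_\sigma$ is large, there is no screening. If $m_\sigma$ is also small, the screening is a threshold effect at a few TeV. In both cases the quartic at $\tilde m$ contains the full $g^2/8$.

The screened boundary condition imposed at $\tilde m$ in Section IV of [12] therefore does not apply to a TeV Dirac wino. This does not affect the models of [8, 12, 13] in which the Dirac wino is heavy.

In our model $f_D(0)=0$ while $f_\psi(0)=\frac12$. The screening takes place at $1/L$, and the gaugino propagator keeps a massless pole. The screening scale and the wino mass are thus independent.

We use a Dirac mass only for the gluino. A light gluino would slow the fall of $g_3$, reduce $y_t$ at high scales and lower $m_H$. Equation (20) assumes that it is heavy.

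## V. Phenomenology

The most direct test is a measurement of the top mass. Inverting (19) with the observed Higgs mass gives

$$
M_t=172.7\pm0.5\ \mathrm{GeV}, \tag{22}
$$

where the error is shared about equally between $\alpha_S$ and the heavy spectrum. A threshold scan at a lepton collider could test this relation.

The low energy spectrum contains a Majorana wino and a bino, with no Higgsino or gluino. This separates the model from split supersymmetry and from the Higgsino models of [8, 13]. The bino is long lived, so we assume a reheating temperature low enough to suppress its production.

Whether a thermal wino can be all of the dark matter is in doubt. An analysis of Fermi data excludes it [21], although dwarf galaxy observations alone do not [22]. The Higgs mass is insensitive to the outcome. At fixed $\tilde m$ it changes by only about 0.1 GeV per e-fold in the wino mass, so a lighter, subdominant wino is equally consistent with (20).

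## VI. Concluding remarks

Rotating one boundary condition replaces the excluded 141 GeV prediction of E-SOHDM by $124.9\pm1.2$ GeV. The model keeps a single doublet, has no $\tan\beta$, and protects the wino mass by a symmetry. Equations (5) and (17) give its boundary condition through one loop, in terms of only three heavy parameters.

The result has limits. It is obtained after the measurement, and $\theta=\pi/2$ is a discrete assumption. We have not built a supergravity completion, so the relation between the wino mass and $F_X$ is inherited from [2] as an estimate. We do not address gauge coupling unification. The total error is smaller than that of [2] partly because the top mass is now better known. The dependence on $\tilde m$ near $10^{11}$ GeV is stronger, at 0.8 GeV per decade against 0.14. A completion that fixed $\tilde m$ would remove the largest remaining theoretical uncertainty.
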